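\documentclass[prl,manuscript,aps]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tO}{\tilde O}

\begin{document}

\title{\Large\bf\flushleft
Mapping brain activity through fractal noise at the known-paradigm rate:
a sharp threshold for paradigm-free fMRI}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Noise in functional Magnetic Resonance Imaging (fMRI) is correlated over long
times and across the brain. Maps of its scaling exponents have been proposed
for finding activation without knowing the stimulus. Here we construct a
paradigm-free map that is provably more sensitive. For $n$ frames, $V$ voxels
and a randomized paradigm, every paradigm-free method that examines one voxel
at a time, scaling exponents included, needs response amplitudes of order
$(\log V/n)^{1/4}$. Our map uses one noisy responding reference series, which
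need not be located in advance. It detects amplitudes $A(\log V/n)^{1/2}$, the
rate of regression on the known paradigm. Its $p$-values remain valid at
whole-brain levels in Gaussian $1/f$ noise with unknown exponents and unknown
spatial correlation. It succeeds when $A^2J>2$, for an explicit information
$J$. When the noises of reference and voxel are coupled by a finite filter, no
test on the two series can improve this constant.

\vspace{1cm}
\noindent
PACS: 87.10.+e, 87.57.-s, 87.61.-c, 05.45.Df, 05.45.Tp
\end{abstract}

\maketitle

Functional MRI follows neural activity through changes of blood oxygenation
\cite{ogawa}. The standard analysis regresses each voxel on the stimulation
paradigm convolved with a model response \cite{friston}, in the presence of
noise of $1/f$ type \cite{zarahn}. Thurner, Windischberger, Moser and Barth
\cite{thurner} observed that the Hurst exponent $H$ and the spectral exponent
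$S$ are raised in stimulated cortex, so that activation can be mapped without
the paradigm. They suggested that such maps can compete with regression, and
left open how to obtain $p$-values in scaling noise. Later work found that
resting exponents vary across the brain and that a task can also lower them
\cite{maxim,he,ciuciu}. Other paradigm-free methods use correlation with a
reference voxel \cite{bandettini}, independent components \cite{mckeown},
sparse deconvolution \cite{pfm}, or agreement between subjects
\cite{hasson,wadsworth}. The first also picks up intrinsic correlations
\cite{biswal}, and the last needs several subjects. We know of no method for a
single scan with both proven whole-brain error control and a proven optimal
threshold.

In this work we give such a method. A responding reference is a noisy copy of
the unknown paradigm. Its correlation with a voxel may come from shared noise,
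but if the noise is Gaussian, higher cross-cumulants can only come from a shared
response. This principle belongs to errors-in-variables regression
\cite{geary,reiersol}. For one pair of short-memory series, cumulant estimators
with error $n^{-1/2}$ are known \cite{tugnait,delopoulos,thil}. For independent
samples, Bickel and Ritov \cite{bickel} found the efficiency bound and attained
it. Our contribution is the optimal constant for serially dependent responses in
long-memory noise, and a test that attains it without knowing the paradigm, the
response shape or the spectra. We also prove that the test is uniformly valid at
levels as small as $1/V$.

{\it Signal and noise:}
Up to unknown constant baselines, the reference $x$ and a voxel $y$ are
\begin{equation}
 x_t=s_t+\eta_t,\qquad y_t=a\,u_t+\xi_t,\qquad u=h*s .
\label{model}
\end{equation}
Here $s$ is the response of the reference, and the finite filter $h$ allows a
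different shape and delay in the voxel. The voxel is inactive if $a=0$. The
noise $(\eta,\xi)$ is centered Gaussian and independent of $s$. Let
$\Delta x_t=x_t-x_{t-1}$. The noise belongs to the class $\mathcal N_C$ if
$(\Delta\eta,\Delta\xi)$ is stationary and its auto- and cross-covariances at
lag $k$ are at most $C/(1+k^2)$ in modulus. For suitable $C$ this covers
fractional Gaussian noise with any $0<H<1$, $1/f$ noise, autoregressive and
thermal noise, and finite mixtures of such sources shared between voxels.

{\it The map:}
Fix $M\ge2$ and let $W_t=(\Delta x_{t+i},\Delta y_{t+i})_{|i|\le M}$. A bar
denotes the average over the $n$ complete windows. Let $F$ be the vector of all
$d$ monomials of degree $2,\dots,M$ in $W_t$, and $\partial_j$ the derivative in
the coordinate $W_{t,j}$. Put
\begin{align}
 \hat R_t&=F(W_t)-\sum_j\overline{\partial_jF}\;W_{t,j},\qquad
 \hat\gamma_j=\overline{\Delta y\,W_j},\nonumber\\
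 \hat\psi_t&=\Delta y_t\,\hat R_t-\sum_j\hat\gamma_j
   \bigl(\partial_jF(W_t)-\overline{\partial_jF}\bigr),\qquad
 \hat T=\sqrt n\;\overline{\hat\psi}.
\label{stat}
\end{align}
The linear correction comes from Stein's identity \cite{stein} and is familiar
from independent component analysis \cite{fastica}. With
$L=\lceil n^{1/4}\rceil$ and $\varepsilon=1/\log n$, form the Newey--West matrix
\cite{nw} and the statistic
\begin{equation}
 \hat\Gamma=\sum_{|k|<L}\Bigl(1-\frac{|k|}{L}\Bigr)\frac1n
 \sum_t\hat\psi_t\hat\psi_{t+k}^{\top},\qquad
 q=\hat T^\top(\hat\Gamma+\varepsilon I)^{-1}\hat T .
\end{equation}
The $p$-value is $p=\pi_d(q)$, where $\pi_d(q)=(q/d)^{d/2}e^{(d-q)/2}$ for $q>d$
and $\pi_d(q)=1$ otherwise. A voxel is flagged if $p\le\alpha/V$.

{\it The information:}
Statements about power use the following assumptions.
\begin{itemize}
\item The response $s$ is stationary, ergodic, bounded, centered and not
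constant. Its spectral density $f_s$ is bounded, and $h\ne0$.
\item The noise is stationary and lies in $\mathcal N_C$. Its spectral density
matrix is at least $I/C$, as thermal noise ensures.
\end{itemize}
Remove from the reference the noise it shares with the voxel:
$\tilde\eta_t=\eta_t-\E[\eta_t|\xi]$ and $\tilde x=s+\tilde\eta$. Let
$m_t=\E[s_t|\tilde x]$ be the best nonlinear estimate of the response from the
whole series $\tilde x$. Write $f$, $f_\xi$ and $D$ for the spectral densities of
$\tilde\eta$, $\xi$ and the error $s-m$. Both $f$ and $f_\xi$ are at least $1/C$.
With $\hat h$ the transfer function of $h$, and $\int$ short for
$\int_{-\pi}^{\pi}d\omega/2\pi$, define
\begin{equation}
 g=f_s-\frac{Df}{f-D},\qquad
 J=\int\frac{|\hat h|^2g}{f_\xi},\qquad
 J_0=\int\frac{|\hat h|^2f_s}{f_\xi}.
\label{info}
\end{equation}

Let $V\to\infty$ with $\log V=O(\log n)$, fix $\alpha\in(0,1)$, and let $a\to0$
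with $a\sqrt{n/\log V}\to A\in[0,\infty]$. If $u$ and the noise spectrum are
known, detection in $y$ is a Gaussian shift problem with information
asymptotic to $na^2J_0$. Generalized least squares then has threshold
$A^2J_0=2$, which is our benchmark.

Activation may also disturb the noise and the reference. We therefore allow
{\it side effects}: terms $a\chi$ added to $x$ and $a\chi'$ added to $y$, where
$\chi$ is a fixed finite filter of $(s,\eta,\xi)$ and $\chi'$ a fixed finite
filter of $(\eta,\xi)$. Our results are as follows.

\medskip\noindent
{\bf Theorem 1} (valid $p$-values).
{\it Fix $C$, $M$ and $K$. There is an $n_0$ such that for $n\ge n_0$, every noise
in $\mathcal N_C$ and every sequence with $|s_t|\le C$, an inactive voxel
satisfies
\[
 P(p\le z)\le z+n^{-K}\qquad\text{for all }0<z<1 .
\]
Hence the probability of flagging any inactive voxel is at most
$\alpha+Vn^{-K}$, whatever the dependence between voxels.}

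\medskip\noindent
{\bf Theorem 2} (sharp threshold).
{\it The information $J$ is positive.

(a) If $A^2J>2$, then for every sufficiently large fixed $M$ and all side
effects, $P(p\le\alpha/V)\to1$.

(b) Suppose that $\E[\eta|\xi]=c*\xi$ for a finite filter $c$, and $A^2J<2$. Then
there are side effects for which every test based on $(x,y)$, with false-alarm
probability $O(1/V)$ at $a=0$, has power tending to zero. The test may know $h$,
the law of $s$ and the noise spectra.}

\medskip\noindent
{\bf Theorem 3} (comparison).
{\it (a) Suppose that there are no side effects and that
$\E\exp(\sum\theta_ts_t)\le\exp(C\sum\theta_t^2)$ for all finite sums. There is a
$c_0>0$ such that, if $na^4\le c_0\log V$, every test based on $y$ alone with
false-alarm probability $O(1/V)$ has power tending to zero.

(b) If $s$ takes finitely many values and $\tilde\eta$ is multiplied by
$\delta\le1$, then $0\le J_0-J\le C_1\delta^{-2}e^{-c_1/\delta^2}$, with
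$C_1,c_1>0$ independent of $\delta$.}

\medskip
The coupling in Theorem 2(b) includes independent noises and separable
space--time covariances. All conditions on $s$ hold for a centered, non-constant
function of a stationary, irreducible, aperiodic finite Markov chain
\cite{paulin}. An example is a train of stimuli, separated by independent
intervals uniform on a range of integers, convolved with a finite response.
We prove the theorems in seven steps. Constants called $C$ may change from line
to line.

{\it (i) Concentration:}
In steps (i)--(iii) we condition on $s$, write $\E_s$ for the average over the
noise, and allow $0\le a\le1$. The Gaussian parts of all increments form a vector
$G=\Lambda Z$, with $Z$ standard normal. Summability of the covariances gives
$\|\Lambda\|\le C$.

Write $X=\tO(\rho)$ if $(\E_s|X|^r)^{1/r}\le(Cr\log n)^C\rho$ for all $r\ge2$.
This notation respects sums, products and averages. By Markov's inequality with
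$r=\log n$, it implies $|X|\le\rho\log^{C'}n$ outside probability $n^{-K}$, for
any fixed $K$ and large $n$. If $\Phi$ is a polynomial in $Z$ of bounded degree,
then
\begin{equation}
 |\nabla\Phi|\le Cn^{-1/2}\bigl(1+\max_i|G_i|\bigr)^C
 \quad\Longrightarrow\quad \Phi-\E_s\Phi=\tO(n^{-1/2}).
\label{conc}
\end{equation}
Indeed, the Gaussian Poincar\'e inequality bounds the variance by
$n^{-1}\log^Cn$, and hypercontractivity bounds the $L^r$ norm of a polynomial of
degree $k$ by $r^{k/2}$ times its $L^2$ norm \cite{janson}. Equation
(\ref{conc}) applies to time averages of polynomials in $(W_t,W_{t+k})$ with
bounded coefficients, uniformly in $k$, because each $G_i$ enters boundedly many
terms.

{\it (ii) Linearization:}
Write $\Delta y_t=a\Delta u_t+N_t$, with $N_t$ Gaussian. Let
$\gamma_j=\Cov_s(N_t,W_{t,j})$ and $\ell_j=\E_s\overline{\partial_jF}$, and put
\begin{equation}
 R_t=F(W_t)-\sum_j\ell_jW_{t,j},\qquad
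 \psi_t=N_tR_t-\sum_j\gamma_j\partial_jR_t,\qquad T=\sqrt n\,\overline\psi .
\end{equation}
Gaussian integration by parts gives $\E_s\psi_t=0$ for every $t$. Since
$\hat R_t=R_t-\sum_j\overline{\partial_jR}\,W_{t,j}$, we have exactly
\[
 \hat T=T+a\sqrt n\;\overline{\Delta u\,R}
 -\sqrt n\sum_j(\hat\gamma_j-\gamma_j)\,\overline{\partial_jR}.
\]
Let $\rho=a+n^{-1/2}$. By (\ref{conc}),
$\overline{\partial_jR}=\tO(n^{-1/2})$ and $\hat\gamma_j-\gamma_j=\tO(\rho)$.
Therefore
\begin{equation}
 \hat T=T+a\sqrt n\;\overline{\Delta u\,R}+\tO(\rho),\qquad
 \hat\psi_t=\psi_t+\tO(\rho).
\label{lin}
\end{equation}

Every term in Wick's formula for the covariance of $\psi_t$ and $\psi_{t+k}$
contains a covariance between the two windows. So
$\|\E_s\psi_t\psi_{t+k}^\top\|\le C/(1+k^2)$, and $\Gamma=\E_sTT^\top$ is bounded.
Let $\tilde\Gamma$ be $\hat\Gamma$ computed from $\psi$ in place of $\hat\psi$.
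Its bias is $O(L^{-1}\log L)$ and its fluctuation is $\tO(Ln^{-1/2})$. For a fixed
vector $\theta$, the quantity $(\theta^\top\hat\Gamma\theta)^{1/2}$ is a seminorm
of the sequence $\theta\cdot\hat\psi$, at most $\sqrt L$ times its root mean
square. Thus
\begin{equation}
 \tilde\Gamma=\Gamma+\tO(n^{-1/4}),\qquad
 (\theta^\top\hat\Gamma\theta)^{1/2}
 =(\theta^\top\tilde\Gamma\theta)^{1/2}+\tO(n^{1/8}\rho).
\label{var}
\end{equation}

{\it (iii) Inactive voxels:}
Let $a=0$ and realize $Z=B_1$ for a Brownian motion $B$. The Clark--Ocone formula
\cite{nualart} gives
\[
 T=\int_0^1Y_\tau^\top dB_\tau,\qquad
 Y_\tau=\E_s[\nabla T|B_\tau]=n^{-1/2}\Lambda^\top Q_\tau .
\]
Each entry of $Q_\tau$ is a polynomial, with bounded coefficients, in boundedly
many neighboring coordinates of $\Lambda B_\tau$. Up to a power of
$1+\max_i|(\Lambda B_\tau)_i|$, the norm of $Q_\tau$ is $O(\sqrt n)$ and its
banded Jacobian has operator norm $O(1)$. So (\ref{conc}) applies to the entries
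of $Y_\tau^\top Y_\tau$. The quadratic variation
$\langle T\rangle=\int_0^1Y_\tau^\top Y_\tau\,d\tau$ has mean $\Gamma$, and hence
equals $\Gamma+\tO(n^{-1/2})$.

Put $\Omega=\Gamma+\varepsilon I/2$ and $q_0=T^\top\Omega^{-1}T$. By
(\ref{lin}) and (\ref{var}), outside probability $n^{-K}$,
\[
 \langle T\rangle\preceq\Omega,\qquad
 \hat\Gamma+\varepsilon I\succeq(1+\varepsilon/C)\,\Omega,\qquad
 |\hat T-T|\le n^{-1/4}.
\]
On this event
$\sqrt{q_0}\ge\sqrt{(1+\varepsilon/C)q}-n^{-1/4}\sqrt{2/\varepsilon}$. For large
$n$, therefore, $q\ge1$ implies $q_0\ge q$.

We finish by the method of mixtures \cite{pena}. For every $\theta$,
$\E_s\exp(\theta\cdot T-\theta^\top\langle T\rangle\theta/2)\le1$. Restrict to
$\langle T\rangle\preceq\Omega$ and average over
$\theta\sim N(0,\lambda\Omega^{-1})$. This gives
\[
 \E_s\Bigl[{\bf 1}_{\langle T\rangle\preceq\Omega}\,
 e^{\lambda q_0/(2+2\lambda)}\Bigr]\le(1+\lambda)^{d/2}.
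\]
For $t>d$, Markov's inequality with $1+\lambda=t/d$ yields
$P(q_0\ge t,\langle T\rangle\preceq\Omega)\le\pi_d(t)$. As $\pi_d$ decreases
continuously from $1$ to $0$ on $[d,\infty)$, Theorem 1 follows.

{\it (iv) The best instrument:}
Let $e=\tilde x-m=\E[\tilde\eta|\tilde x]$. The error $s-m=e-\tilde\eta$ is
uncorrelated with all functions of $\tilde x$, and $s$ is independent of
$\tilde\eta$. It follows that $m$ and $e$ have spectral densities $f_s-D$ and
$f-D$, and cross-spectral density $D$. Positivity of this spectral matrix gives
$D\le f_sf/(f_s+f)$. Hence $\beta=D/(f-D)\le f_s/f$ is bounded. Completing the
square shows that, for any finite filter $b$, the series $h*m-b*e$ has spectral
density
\begin{equation}
 |\hat h|^2g+|\hat b-\beta\hat h|^2(f-D).
\label{square}
\end{equation}
Let $r=m-\beta*e$, where $\beta*$ is the filter with transfer function $\beta$.
This series is uncorrelated with $e$, and so with $\tilde\eta$. Its spectral
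density and its cross-spectral density with $s$ both equal $g$. In particular
$0\le g\le f_s$.

Let $\mathcal H$ be the space of centered square-integrable functions of
$\tilde x$ that are uncorrelated with every $\tilde\eta_t$. Suppose $J=0$. Then
$g=0$ almost everywhere, so $m=\beta*e$, and $s_0$ is uncorrelated with
$\mathcal H$. But a bounded non-constant variable is not Gaussian, so there is a
least $k\ge2$ for which the cumulant $\kappa_{k+1}$ of $s_0$ is nonzero. Take
$\phi(z)=z^k-k\E[\tilde x_0^{k-1}]z$. Since $\E\phi'(\tilde x_0)=0$, Stein's
identity puts the centered version of $\phi(\tilde x_0)$ in $\mathcal H$. Yet
\[
 \E[s_0\phi(\tilde x_0)]=\sum_{j\ge1}\frac{\kappa_{j+1}}{j!}\,
 \E\phi^{(j)}(\tilde x_0)=\kappa_{k+1}\ne0 .
\]
Thus $J>0$.

For a stationary scalar series $R$, define
\[
 \mu(R)=\E[\Delta u_0R_0],\qquad
 \sigma^2(R)=\sum_k\Cov(\Delta\xi_0,\Delta\xi_k)\,\E[R_0R_k].
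\]
Both are continuous in $L^2$. Neither changes when a constant is added to $R$,
because $\E\Delta u_0=0$ and the covariances of $\Delta\xi$ sum to zero. Let
$R^*$ be $r$ filtered with the bounded transfer function
${\bf 1}_{|\omega|>\omega_0}\hat h/[(1-e^{i\omega})f_\xi]$. Then
$R^*_0\in\mathcal H$ and
\[
 \mu(R^*)=\sigma^2(R^*)=\int_{|\omega|>\omega_0}|\hat h|^2g/f_\xi ,
\]
so $\mu^2/\sigma^2\to J$ as $\omega_0\to0$.

We next approximate $R^*$ by polynomials. By ergodicity, $\Delta\tilde x$
determines $\tilde x$. Its finite marginals have exponential moments, so some
polynomial $F_0$ in finitely many $\Delta\tilde x_i$ is as close as we like to
$R^*_0$ in $L^2$. Its linear correction is
\[
 \sum_i\E[\partial_iF_0]\,\Delta\tilde\eta_i+\sum_i\E[\partial_iF_0]\,\Delta s_i .
\]
By Stein's identity, the first sum is the projection of $F_0$ on the closed
linear span of $\tilde\eta$. It is small because the projection of $R_0^*$ is
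zero. The second sum is then small because $f_s\le Cf$. So the corrected
polynomial is also close to $R^*_0$.

Finally, $\Delta\tilde x$ is not observed. However, $\E[\Delta\eta_t|\xi]$ lies in
the closed span of $\Delta\xi$. Hence a finite filter $c'$ gives, at $a=0$,
$\Delta x-c'*\Delta y=\Delta\tilde x+\zeta$, with $\zeta$ Gaussian and of
arbitrarily small variance. Evaluate $F_0$ on this observable series. For large
$M$ the result is $\theta\cdot F(W_t)$ for some $\theta$, up to an affine part
that is immaterial.

Let $R^\theta$ and $\psi^\theta$ be the corresponding scalar series of step (ii),
at $a=0$ and with $\ell_j=\E\partial_jF$. Integrating by parts twice gives
\[
 \E\psi^\theta_0\psi^\theta_k=\Cov(\Delta\xi_0,\Delta\xi_k)\,
 \E R^\theta_0R^\theta_k+\E U_{0k}U_{k0},\qquad
 U_{tt'}=\sum_j\partial_jR^\theta_t\,\Cov(W_{t,j},\Delta\xi_{t'}).
\]
Only $\zeta$ contributes to $U$, since $\tilde x$ is independent of $\xi$. By
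stationarity, and because $\Delta\xi$ has bounded spectral density,
\[
 \sum_k|\E U_{0k}U_{k0}|\le\sum_k\E U_{0k}^2
 \le C\sum_k\Cov(\zeta_0,\Delta\xi_k)^2\le C\,\E\zeta_0^2 .
\]
Put $\mu_\theta=\mu(R^\theta)$ and
$\sigma_\theta^2=\sum_k\E\psi^\theta_0\psi^\theta_k$. Choosing first $\omega_0$,
then $F_0$, then $c'$, we can make $\mu_\theta^2/\sigma_\theta^2$ arbitrarily
close to $J$, with $\sigma_\theta>0$.

{\it (v) Active voxels:}
If $A^2J>2$, choose $\theta$ with $A^2\mu_\theta^2/\sigma_\theta^2>2$. All
conditional moments in step (ii) are polynomials in $a$, the $\ell_j$ and finitely
many $s_t$. Since $a\to0$, the ergodic theorem and (\ref{conc}) give
$\theta\cdot\overline{\Delta u\,R}\to\mu_\theta$ in probability. The ergodic
theorem at each lag, with the bound $C/(1+k^2)$, gives
$\theta^\top\Gamma\theta\to\sigma_\theta^2$. Also $T=O_P(1)$ and
$a\sqrt n\to\infty$. By Cauchy--Schwarz, (\ref{lin}) and (\ref{var}),
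\[
 q\ge\frac{(\theta\cdot\hat T)^2}{\theta^\top(\hat\Gamma+\varepsilon I)\theta}
 =\frac{na^2\,(\mu_\theta+o_P(1))^2}{(\sigma_\theta+o_P(1)+\tO(n^{1/8}a))^2}.
\]
Where $a\le n^{-1/4}$, the right side is
$na^2(\mu_\theta^2/\sigma_\theta^2+o_P(1))$. Where $a>n^{-1/4}$, it exceeds
$n^{1/3}$ with probability tending to one. Flagging requires only
$q\ge(2+o(1))\log V$. This proves Theorem 2(a).

{\it (vi) No test does better:}
Consider filters $b=-h+\Delta k$, with $k$ a finite filter. Since
$1-e^{-i\omega}\neq0$ almost everywhere, their transfer functions approximate
$\beta\hat h$ in $L^2((f-D)f_\xi^{-1}d\omega)$. Put
\[
 v=h*s-b*\tilde\eta=k*\Delta s-b*\tilde x,\qquad
 \hat v=\E[v|\tilde x]=h*m-b*e .
\]
By (\ref{square}) we can fix $b$ so that $J_b=\int f_{\hat v}/f_\xi$ satisfies
$A^2J_b<2$. Take the side effects $\chi=c*v$ and $\chi'=-b*\tilde\eta$. They are
admissible because $\tilde\eta=\eta-c*\xi$. The data become
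\[
 y=\xi+av,\qquad x=\tilde x+c*y,
\]
with $\xi$ independent of $(\tilde x,v)$. Call this law $P_1$, and the law at
$a=0$ $P_0$.

Disclose to the tester all of $\tilde x$, and $y$ on an interval of $n+O(1)$
frames long enough to determine the data. Let $\Sigma\succeq I/C$ be the
covariance of $\xi$ there. Disclose also a path
$\mathcal Y_\tau=\tau a\Sigma^{-1/2}v+B_\tau$, $0\le\tau\le1$, with
$y=\Sigma^{1/2}\mathcal Y_1$. Let $\mathcal G_\tau$ be generated by $\tilde x$ and
the path up to time $\tau$. The law of $\tilde x$ is the same under $P_0$ and
$P_1$. Kailath's likelihood formula \cite{kailath}, applied given $\tilde x$,
reads
\begin{equation}
 \log\frac{dP_1}{dP_0}=\int_0^1\vartheta_\tau\cdot d\tilde B_\tau
 +\frac12\int_0^1|\vartheta_\tau|^2d\tau,\qquad
 \vartheta_\tau=a\Sigma^{-1/2}\E_1[v|\mathcal G_\tau],
\label{lr}
\end{equation}
where $\tilde B$ is a Brownian motion under $P_1$.

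The key point is that the voxel hardly improves the estimate of $s$. Uniformly in
$t$ and $\tau$,
\begin{equation}
 \E_1\bigl(\E_1[s_t|\mathcal G_\tau]-m_t\bigr)^2=O(\sqrt n\,a^2)\to0 .
\label{stable}
\end{equation}
To prove this, note that given $\tilde x$ a sufficient statistic of the path is
$\tau a\Sigma^{-1/2}k*\Delta s+B_\tau$. By a linear map and added independent
noise, it can be generated from $z=a'\Delta s+Z'$. Here $a'=Ca$, $Z'$ is standard
normal, and $z$ lives on a slightly longer interval. Let $\nu$ be
$\Delta\tilde\eta$ on that interval. Its covariance $\Xi$ has bounded norm,
because $f$ is at most the spectral density of $\eta$. Write
$\tilde\eta=\Pi\nu+\eta^\perp$, with $\Pi$ linear and $\eta^\perp$ independent of
$\nu$. From $\tilde x$ and $Z'$ alone, form
\begin{align*}
 x^*&=\tilde x-a'\Pi\Xi Z'=s+\Pi(\nu-a'\Xi Z')+\eta^\perp,\\
 z^*&=a'\Delta\tilde x+Z'=a'\Delta s+(Z'+a'\nu).
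\end{align*}
The two vectors in parentheses are independent, with covariances
$\Xi(I+a'^2\Xi)$ and $I+a'^2\Xi$. So the laws of $(s,x^*,z^*)$ and
$(s,\tilde x,z)$ differ by $O(na^4)$ in relative entropy, and by
$O(\sqrt n\,a^2)$ in total variation. As $s$ is bounded, the best estimator of
$s_t$ from $(\tilde x,z)$ keeps its mean square error, up to $O(\sqrt n\,a^2)$,
when applied to $(x^*,z^*)$. There it cannot beat $m_t$. Thus the extra
observation lowers the minimal error by $O(\sqrt n\,a^2)$ at most. By Pythagoras'
theorem this is (\ref{stable}).

Consequently $\E_1|\vartheta_\tau-a\Sigma^{-1/2}\hat v|^2=o(na^2)$, uniformly in
$\tau$. Let $\mathcal F\hat v$ be the Fourier transform of $\hat v$ on the
interval. Then
\[
 \hat v^\top\Sigma^{-1}\hat v=\sup_w\,(2w\cdot\hat v-w^\top\Sigma w)
 \le\int|\mathcal F\hat v|^2/f_\xi=n\,(J_b+o_P(1)).
\]
For the last equality, suppose first that $1/f_\xi$ is a trigonometric
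polynomial. It is then the ergodic theorem, which applies because $s$ is ergodic
and $\tilde\eta$ is independent of it and mixing. In general, approximate the
bounded function $1/f_\xi$ boundedly and almost everywhere by such polynomials.
The mean error is controlled because $\E|\mathcal F\hat v|^2/n\to f_{\hat v}$ in
$L^1$, by Fej\'er's theorem.

The stochastic integral in (\ref{lr}) has variance $O(\log V)$. Hence, under
$P_1$,
\[
 \log(dP_1/dP_0)\le\bigl(A^2J_b/2+o_P(1)\bigr)\log V .
\]
Choose $\kappa$ with $A^2J_b/2<\kappa<1$. Any rejection event $\mathcal E$ then
satisfies $P_1(\mathcal E)\le V^{\kappa}P_0(\mathcal E)+o(1)\to0$. This proves
Theorem 2(b).

{\it (vii) Comparisons:}
Let $u'$ be an independent copy of $u$. For the laws of $y$ alone,
\[
 \E_0(dP_1/dP_0)^2=\E\exp(a^2u^\top\Sigma^{-1}u')
 \le\E\exp(Ca^4|\Sigma^{-1}u'|^2)\le e^{Cna^4}.
\]
By Cauchy--Schwarz, $P_1(\mathcal E)^2\le e^{Cna^4}P_0(\mathcal E)$, which gives
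Theorem 3(a).

For part (b), round $\tilde x_0$ to the nearest possible value of $s_0$. The
error probability shows that $\int D\le Ce^{-c_1/\delta^2}$. Where $D\le f/2$, we
have $f_s-g\le2D$. Elsewhere $f_s-g\le f_s\le CD/f\le CD/\delta^2$. Integrating
against $|\hat h|^2/f_\xi$ completes the proof.

\medskip
The exponents $H$ and $S$ are computed from one voxel at a time. By Theorem 3(a),
their maps miss responses throughout the range
$(\log V/n)^{1/2}\ll a\ll(\log V/n)^{1/4}$, where the present map detects them.
Ordinary correlation with the reference cannot fill this gap. For small $a$, an
active pair has the same spectra and cross-spectrum as an inactive pair with
slightly different noise. Equation (\ref{info}) gives the exact price of not
knowing the paradigm, namely a factor $J_0/J$ in scan time. By Theorem 3(b), this
factor tends to one as the reference becomes clean.

The reference need not be known beforehand. Theorem 1 holds for any candidate,
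responding or not. One may try $V'$ candidate voxels or regional averages and
flag at level $\alpha/(VV')$. Step (v) then applies with $\log(VV')$ in place of
$\log V$. A fixed atlas costs nothing to first order, and trying every voxel
costs a factor $\sqrt2$ in amplitude. The window need not be tuned either. Use
$\min_{M\le M_n}2^Mp_M$, where $p_M$ is the $p$-value for window $M$. Let $M_n$
grow so slowly that Theorem 1 holds for all $M\le M_n$ with $C=K=M_n$. This single
map is valid in every class $\mathcal N_C$ and succeeds whenever $A^2J>2$.

The results are mathematical, and we have not tested them on scans. They are
asymptotic, and $d$ grows quickly with $M$, so a short scan will call for a short
list of polynomials; Theorem 1 holds for any fixed list. Activation here means a
response shared with the reference. A change in the exponent of Gaussian noise
alone does not count, while a shared non-Gaussian artifact such as head motion
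does and must be removed first. Optimality is proved for a given reference, for
finite-filter coupling and against worst-case side effects. For other couplings
we prove that the threshold is attained, but not that it is best possible.

In conclusion, one responding reference suffices to map activation without the
paradigm at amplitudes of order $(\log V/n)^{1/2}$, with valid $p$-values in
spatially correlated fractal noise. The information that a scan offers for this
purpose is the part $g$ of the response spectrum that the reference can tell
apart from Gaussian noise.

\end{document}
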